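# The optimal width of assumption-free confidence intervals for comparing probability forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Gross and Shen (2011) proved a central limit theorem for the average score difference between two forecasters. It assumes that an unobserved average conditional variance $s_n^2$ converges to a constant $s^2$. We determine how short a confidence interval can be if it must be valid at the given sample size for every data-generating process. The optimal half-width is $c_\alpha s/\sqrt n$, where $s$ is computed from the observed past and $c_\alpha$ is the $(1-\alpha)$-quantile of $\max_{t\le1}|B_t|$ for a Brownian motion $B$. At the 95% level, $c_\alpha=2.241$, whereas empirical Bernstein intervals have constant at least $2.716$. We give an explicit interval and a matching finite-sample lower bound that holds at every process. The normal constant $1.960$ is unattainable, even with randomization. It can be recovered, with finite-sample validity, in the risk-bucket model.

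## 1. Setting and previous results

Fix the outcome space to be either $\{0,1\}$ or $[0,1]$. A *model* is a filtered probability space with $\mathcal F_{i-1}$-measurable vectors $X_i\in\mathbb R^d$ (forecasts and covariates) and $\mathcal F_i$-measurable outcomes $Y_i$. One possible filtration is the *observed filtration*, $\mathcal F_{i-1}=\sigma(X_1,Y_1,\dots,X_{i-1},Y_{i-1},X_i)$.

The score difference in round $i$ is $\gamma_i+\delta_iY_i$, where $\gamma_i,\delta_i$ are known functions of $X_i$. For binary outcomes, every difference $L(Y_i,\hat p_i')-L(Y_i,\hat p_i'')$ has this form. We assume that $\delta_i$ is bounded and rescale so that $|\delta_i|\le1$. The case $\gamma_i=0$, $\delta_i=1$ covers the average conditional mean of any bounded sequence.

Put $p_i=E[Y_i\mid\mathcal F_{i-1}]$ and

$$\hat\Delta_n=\frac1n\sum_{i\le n}(\gamma_i+\delta_iY_i),\qquad \Delta_n=\frac1n\sum_{i\le n}(\gamma_i+\delta_ip_i),$$

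$$\xi_i=\delta_i(Y_i-p_i),\qquad M_n=\sum_{i\le n}\xi_i=n(\hat\Delta_n-\Delta_n),\qquad V_n=ns_n^2=\sum_{i\le n}E[\xi_i^2\mid\mathcal F_{i-1}].$$

Fix $\alpha\in(0,1)$. An interval $C_n$ computed from $D_n=(X_i,Y_i)_{i\le n}$ is **honest** if $P(\Delta_n\in C_n)\ge1-\alpha$ in every model. Its length is $|C_n|$. Intervals are nonrandomized unless stated otherwise.

The statistician may choose any guesses $q_i\in[0,1]$ computed from $(D_{i-1},X_i)$. Set

$$e_i=\delta_i(Y_i-q_i),\qquad Q_n=\sum_{i\le n}e_i^2 .$$

The process $Q_n-V_n-\sum_{i\le n}\delta_i^2(p_i-q_i)^2$ is a martingale with bounded increments, so

$$Q_n=V_n+\sum_{i\le n}\delta_i^2(p_i-q_i)^2+O(\sqrt{n\log n})\quad\text{a.s.}\tag{1}$$

Let $\Psi(c)=P(\max_{t\le1}|B_t|\ge c)$. Define $c_\alpha$ and $z_\alpha$ by

$$\Psi(c_\alpha)=\alpha,\qquad P(|B_1|\ge z_\alpha)=\alpha .$$

The maximum has a continuous positive density on $(0,\infty)$, so $c_\alpha$ is continuously differentiable in $\alpha$.

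### Previous results

**Asymptotic intervals.** Lai, Gross and Shen [1, Theorem 2] prove that $\sqrt n(\hat\Delta_n-\Delta_n)/s_n$ is asymptotically standard normal if $s_n$ converges in probability to a positive constant. They replace the unknown $p_i(1-p_i)$ by $1/4$, or estimate it within buckets of equal $p_i$. Waudby-Smith et al. [2] give asymptotic confidence sequences. Neither result guarantees finite-sample coverage.

**Honest intervals.** Howard et al. [3] and Choe and Ramdas [4] give empirical Bernstein intervals for $\Delta_n$, which are also time-uniform. Coelho [5] gives a recent tuned version. These methods mix supermartingales of the form $\exp(\pm\lambda M_n-\psi Q_n)$, with $\psi\ge\lambda^2/2$, and threshold each sign at $2/\alpha$. Each such process is at most $\exp(M_n^2/2Q_n)$. The half-width is therefore at least $\sqrt{2\log(2/\alpha)Q_n}/n$, whatever the tuning. Kato [6] gives another Chernoff-type bound for this target.

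**Variance bounds known in advance.** Sharper martingale tail bounds are available when increment or variance bounds are supplied [7, 8]. Adaptive control of the variance can double the error of the $z$-test [9]. These results concern $M_n$ and a fixed threshold. They do not adapt to an unknown variance or bound the length of arbitrary intervals.

**Constant conditional mean.** For a constant conditional mean, Martinez-Taboada and Ramdas [10, 11] recently obtained finite-sample validity under martingale dependence together with the constant $z_\alpha$ on i.i.d. data. Averages of varying conditional means are explicitly excluded in [11].

To my knowledge, the optimal constant for $\Delta_n$ was not known.

## 2. New results

### The interval

Fix $n\ge2$ and $\eta\in(0,\alpha/3)$. Put $\ell=\log(2/\eta)>1$, and define $J$ by $2^J<n\le2^{J+1}$. For $0\le j\le J$ let

$$\hat\sigma_j^2=2^{-j}Q_{2^j}+4\ell\,2^{-j/2}+\eta,\qquad \bar\kappa_j=\frac1{\sqrt n\,\hat\sigma_j^2}\le\frac14,\qquad \bar w_j=\sqrt{\bar\kappa_j(1-2\bar\kappa_j)} .$$

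For $i\ge2$, define $j(i)$ by $2^{j(i)}<i\le2^{j(i)+1}$. Let

$$\Lambda_k=\sum_{i=2}^k e_i^2/\hat\sigma_{j(i)}^2,$$

and let $\nu$ be the first $k\le n$ with $\Lambda_k\ge n$, or $\nu=n$ if there is none. Finally, set

$$H_n=\frac{\sqrt{\sqrt n+1+\ell}}{\bar w_J},\qquad H_n'=1+\sqrt{\frac{(n-\nu)\ell}2}+\sum_{j<J}\Big|1-\frac{\bar w_j}{\bar w_J}\Big|\sqrt{2^{j-1}(\ell+J-j)},$$

$$R_n=c_{\alpha-3\eta}H_n+H_n' .$$

**Theorem 1 (upper bound).**

(a) The interval $\hat\Delta_n\pm R_n/n$ is honest.

(b) Let $\eta$ be fixed. If $Q_m/m\to\sigma^2$ in probability, where $\sigma$ may be random or zero, then
$$R_n/\sqrt n\to c_{\alpha-3\eta}\sqrt{\sigma^2+\eta}\quad\text{in probability.}$$

(c) Let $\eta=\alpha/(4\sqrt n)$. On every data sequence with $Q_m/m=\sigma^2+o(1/\log m)$ and $\sigma>0$, we have $R_n/\sqrt n\to c_\alpha\sigma$. If moreover $Q_m/m=\sigma^2+O(\sqrt{\log m/m})$, then
$$R_n=c_\alpha\sigma\sqrt n+O(\log^{5/2}n).$$

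**Theorem 2 (lower bound).** Let $C_n$ be honest, let $n\ge2$, and let $L>0$ satisfy $\beta:=\alpha+2e^{-L}<1$. In every model,

$$P\Big(n|C_n|<2c_\beta\sqrt{\big(V_n-4\sqrt{nL}-1\big)_+}-4\Big)\le5n^3e^{-L}.\tag{2}$$

Consequently, every honest sequence of intervals satisfies, in every model,
$$\liminf_n\big(\sqrt n\,|C_n|-2c_\alpha s_n\big)\ge0\quad\text{a.s.}$$
On $\{\liminf s_n>0\}$ it satisfies $|C_n|\ge2c_\alpha s_n/\sqrt n-O(\sqrt{\log n}/n)$ a.s.

Theorem 2 does not require $C_n$ to be centered at $\hat\Delta_n$. It applies even to an interval designed for the true model. Taking $L$ to be a small multiple of $n$ shows that $\sqrt n|C_n|<2c_\alpha s_n-\varepsilon$ has exponentially small probability.

**Corollary 3 (the exact constant).** Compute $s_n$ in the observed filtration.

(a) Suppose that, in a given model, $s_n$ converges in probability to a constant $s$. The least $h$ for which some honest sequence satisfies $\sqrt n|C_n|\le2h+o_P(1)$ in that model is $h=c_\alpha s$.

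(b) Every stationary ergodic $(X_i,Y_i)$ satisfies the hypothesis of (a). For each $\varepsilon>0$, a single honest sequence achieves $h=c_\alpha s+\varepsilon$ for all these processes.

(c) Let $\delta_i\equiv1$, with no covariates. A single honest sequence has half-width $c_\alpha s/\sqrt n+O(n^{-1}\log^{5/2}n)$ a.s. under every i.i.d. law of variance $s^2>0$. Every honest sequence has half-width at least $c_\alpha s/\sqrt n-O(n^{-1}\sqrt{\log n})$ a.s.

For binary outcomes with $\delta_i\equiv1$, the conservative interval of [1] is $\hat\Delta_n\pm z_\alpha/(2\sqrt n)$. Theorem 2, applied to fair coins, shows that its worst-case coverage is asymptotically at most $1-\Psi(z_\alpha)$. This is about 90% at nominal level 95%, consistent with [9].

### Randomized intervals

A randomized interval may also depend on a random variable independent of the model.

Call a random compact interval $\Gamma$, possibly empty and independent of $B$, *$\alpha$-robust* if $P(B_S\in\Gamma)\ge1-\alpha$ for every stopping time $S\le1$ of the natural filtration of $B$. Define

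$$r_\alpha=\tfrac12\inf\{E|\Gamma|:\Gamma\text{ is }\alpha\text{-robust}\}.$$

**Theorem 4.**

(a) $z_\alpha<r_\alpha<c_\alpha$ for every $\alpha$. Also $r_{0.05}\le2.07$.

(b) For each $\varepsilon>0$ there is an honest randomized sequence with
$$\sqrt n\,E[\,|C_n|\mid D_n]\le2r_\alpha\sigma+\varepsilon+o_P(1)$$
whenever $Q_n/n\to\sigma^2$ in probability.

(c) Every honest randomized sequence satisfies, in every model,
$$\liminf_n\big(\sqrt n\,E[\,|C_n|\mid D_n]-2r_\alpha s_n\big)\ge0\quad\text{a.s.}$$

### Risk buckets

Take binary outcomes, and fix a partition of the indices into consecutive groups of size 2 or 3. In a *bucket model*, each group $\{k+1,\dots,k'\}$ has $\mathcal F_k$-measurable $X_{k+1},\dots,X_{k'}$ and satisfies $p_{k+1}=\dots=p_{k'}$. Buckets of fixed sizes at least 2, as in [1, Theorem 3], can be split into such groups. Here $n$ ranges over group endpoints.

**Theorem 5.** For each $\varepsilon>0$ there are explicit intervals with coverage at least $1-\alpha$ in every bucket model, such that
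$$\sqrt n|C_n|\le2z_\alpha s+\varepsilon+o_P(1)$$
whenever $s_n\to s$ in probability.

Thus the bucket interval of [1] can be given finite-sample validity at an arbitrarily small cost in limiting width.

## 3. An observable bound on the Brownian clock

We use the Hoeffding–Azuma inequality in the following form.

**(H)** A sum of $m$ martingale differences, each lying in a predictable interval of length at most 1, exceeds $x>0$ with probability at most $e^{-2x^2/m}$.

We also use the classical martingale Skorokhod embedding (see [12, Appendix I]). We record its construction because the filtration matters below.

**Lemma 6.** Let $\zeta_1,\dots,\zeta_n$ be bounded martingale differences, with $\zeta_i$ in a predictable compact interval $K_i$. On an extension of the space there are a filtration $\mathcal H_k\supseteq\mathcal F_k$, a Brownian motion $B$, and times $0=T_0\le\dots\le T_n$ such that:

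1. $T_k$ and $B_{\cdot\wedge T_k}$ are $\mathcal H_k$-measurable, and $B_{T_k}=\sum_{i\le k}\zeta_i$.
2. Given $\mathcal H_{k-1}$, the process $W=B_{T_{k-1}+\cdot}-B_{T_{k-1}}$ is a Brownian motion, $\tau_k=T_k-T_{k-1}$ is a stopping time for it, and $W_t\in K_k$ for $t\le\tau_k$.
3. $E[Z\mid\mathcal H_k]=E[Z\mid\mathcal F_k]$ for bounded $\mathcal F_n$-measurable $Z$.

*Proof.* For a centered, compactly supported law $\mu$, the Azéma–Yor stopping time $\tau_\mu$ [13] satisfies $W_{\tau_\mu}\sim\mu$. It keeps $W$ in the convex hull of the support of $\mu$, and it is jointly measurable in $(\mu,W)$. For a two-point law it is the exit time of an interval.

Let $\mu_i$ be the conditional law of $\zeta_i$ given $\mathcal F_{i-1}$. Using a fresh independent uniform variable $U_i$, draw a path and its duration from the law of Brownian motion stopped at $\tau_{\mu_i}$, conditioned to end at $\zeta_i$. Put $\mathcal H_k=\mathcal F_k\vee\sigma(U_1,\dots,U_k)$, which gives property 3.

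Given $\mathcal H_{i-1}$, the $i$th path has the law of Brownian motion stopped at $\tau_{\mu_i}$. Concatenate the $n$ paths and append an independent Brownian motion. By the strong Markov property and backward induction on $k$, the path after $T_k$ is a Brownian motion independent of $\mathcal H_k$. Properties 1 and 2 follow. ∎

The next proposition bounds the clock $T_k$ by observed residuals, although the $p_i$ are unknown.

**Proposition 7.** Let $\kappa_i\in[0,1/2)$ be predictable and put $w_i=\sqrt{\kappa_i(1-2\kappa_i)}$. Embed $\zeta_i=w_i\xi_i$ by Lemma 6. Then
$$\exp\Big(T_k-\sum_{i\le k}\kappa_ie_i^2\Big)$$
is an $(\mathcal H_k)$-supermartingale.

*Proof.* Take $K_i=w_i\delta_i([0,1]-p_i)$ and condition on $\mathcal H_{i-1}$. If $\kappa_i=0$, then $\tau_i=0$ and there is nothing to prove.

Otherwise let $Z_t=w_i\delta_i(p_i-q_i)+W_t$. Up to time $\tau_i$ we have $|Z_t|\le w_i$, and $Z_{\tau_i}=w_ie_i$. Put $\lambda=1/(1-2\kappa_i)$, so that $\lambda w_i^2=\kappa_i$. By Itô's formula, the drift of $\exp(t-\lambda Z_t^2)$ has the sign of
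$$1-\lambda+2\lambda^2Z_t^2\le1-\lambda+2\lambda\kappa_i=0 .$$
The stopped process is thus a nonnegative supermartingale starting at a value at most 1. Hence $E[\exp(\tau_i-\kappa_ie_i^2)\mid\mathcal H_{i-1}]\le1$. ∎

One consequence is an empirical Bernstein inequality with the exact Brownian tail. For all $v,c,x>0$,

$$P\Big(\exists k:\ Q_k\le v,\ |M_k|\ge c\big(\sqrt{v+2x}+\sqrt{2x}\big)\Big)\le\Psi(c)+e^{-x}.\tag{3}$$

To see this, put $t=(\sqrt{v+2x}+\sqrt{2x})^2$ and take the constant $\kappa=\sqrt{x/(2t)}\le1/4$. Then $\kappa v+x=w^2t$. By Ville's inequality, outside an event of probability $e^{-x}$, every $k\le n$ with $Q_k\le v$ has $T_k\le w^2t$. For such $k$ we have $w|M_k|\le\max_{u\le w^2t}|B_u|$. Brownian scaling and $n\to\infty$ give (3).

## 4. Proof of Theorem 1

The construction combines Proposition 7 with predictable variance standardization, as in [14], and a variance budget, as in [11].

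**(a)** Set $\kappa_1=0$ and $\kappa_i=\bar\kappa_{j(i)}1\{i\le\nu\}$ for $i\ge2$. These are predictable. By the definition of $\nu$,
$$\sum_{i\le n}\kappa_ie_i^2=\Lambda_\nu/\sqrt n\le\sqrt n+1 .$$
Let $N=\sum_{i\le n}w_i\xi_i=B_{T_n}$ and $t_n=\sqrt n+1+\ell$. Proposition 7 and Markov's inequality give

$$P(T_n>t_n)\le e^{-\ell}\le\eta.\tag{4}$$

Let $A_j$ be the sum of $\xi_i$ over $2\le i\le\nu$ with $j(i)=j$. Then $N=\sum_j\bar w_jA_j$, so

$$M_n-\frac N{\bar w_J}=\xi_1+(M_n-M_\nu)+\sum_{j<J}\Big(1-\frac{\bar w_j}{\bar w_J}\Big)A_j .$$

By (H), $|A_j|>\sqrt{2^{j-1}(\ell+J-j)}$ has probability at most $\eta e^{-(J-j)}$. These probabilities sum to less than $\eta$. By (H) conditionally on $\mathcal F_\nu$, the event $|M_n-M_\nu|>\sqrt{(n-\nu)\ell/2}$ has probability at most $\eta$. Hence

$$P\big(|M_n-N/\bar w_J|>H_n'\big)\le2\eta.\tag{5}$$

Finally, $\max_{u\le t_n}|B_u|\le c_{\alpha-3\eta}\sqrt{t_n}$ with probability $1-\alpha+3\eta$. Combining this with (4) and (5) gives $P(|M_n|>R_n)\le\alpha$.

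**Preliminaries for (b) and (c).** The definitions give

$$\frac{H_n^2}n=\hat\sigma_J^2\,\frac{1+(1+\ell)/\sqrt n}{1-2\bar\kappa_J},\qquad \frac{\bar w_j}{\bar w_J}=\frac{\hat\sigma_J}{\hat\sigma_j}\sqrt{\frac{1-2\bar\kappa_j}{1-2\bar\kappa_J}}.\tag{6}$$

Write $\Sigma_n$ for the sum over $j$ in $H_n'$. The square-root factor in its term $j=J-r$ is at most $\sqrt{n2^{-r}(\ell+r)}$.

**(b)** We have $\eta\le\hat\sigma_j^2\le2+4\ell$. So $\max_j\bar\kappa_j\to0$, and the ratios in (6) are bounded by a constant.

For each fixed $r$, $\hat\sigma^2_{J-r}\to\sigma^2+\eta$ in probability. Therefore $H_n/\sqrt n\to\sqrt{\sigma^2+\eta}$ and $\bar w_{J-r}/\bar w_J\to1$ in probability. Since $\sum_r\sqrt{2^{-r}(\ell+r)}<\infty$, it follows that $\Sigma_n=o_P(\sqrt n)$.

For fixed $r$, using $\sigma^2\le1$,
$$\frac{\Lambda_n}n\le\frac{2^{-r}}\eta+\frac{Q_n/n}{\min_{J-r\le j\le J}\hat\sigma_j^2}\le\frac{2^{-r}}\eta+\frac1{1+\eta}+o_P(1).$$
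For large $r$ the constant on the right is below 1, so $P(\nu=n)\to1$. Thus $H_n'=o_P(\sqrt n)$, proving (b).

**(c)** Now $\ell\asymp\log n$ and $c_{\alpha-3\eta}=c_\alpha+O(n^{-1/2})$. Since $\hat\sigma_j^2\ge2^{-j}Q_{2^j}+2^{-j/2}$ and $\sigma>0$, the $\hat\sigma_j$ are bounded away from zero uniformly in $j$ and $n$. Hence $\bar\kappa_j=O(n^{-1/2})$, and the ratios in (6) are bounded.

Under the first hypothesis, $\hat\sigma_j^2=\sigma^2+o(1/\log n)$ uniformly over $j\ge J/2$. These $j$ contribute $o(1/\log n)\cdot O(\sqrt{n\log n})$ to $\Sigma_n$. The remaining $j$ contribute $O(n^{1/4}\sqrt{\log n})$.

Only $O(\sqrt n)$ indices $i$ have $j(i)<J/2$, and $\max_{k\le n}|Q_k-k\sigma^2|=o(n/\log n)$. Therefore $\Lambda_k\le k+o(n/\log n)$ uniformly in $k\le n$, which gives $n-\nu=o(n/\log n)$. So $H_n'=o(\sqrt n)$, and (6) proves the first claim.

Under the second hypothesis, for large $n$ we have $|Q_m/m-\sigma^2|\le\ell/\sqrt m$ for all $m\le n$. Then
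$$\sigma^2+3\ell2^{-j/2}\le\hat\sigma_j^2\le\sigma^2+6\ell2^{-j/2}.$$
In particular $Q_n/n<\min_j\hat\sigma_j^2$, so $\nu=n$. By (6), $H_n=\sigma\sqrt n+O(\log n)$ and $|1-\bar w_j/\bar w_J|=O(\ell2^{-j/2})$. Each of the $J$ terms of $\Sigma_n$ is therefore $O(\log^{3/2}n)$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Given a possibly randomized interval $C_n$, put
$$G=\{n(\hat\Delta_n-\theta):\theta\in C_n\}\cap[-n,n].$$
In every model $|M_n|\le n$, so $\Delta_n\in C_n$ exactly when $M_n\in G$. Also $|G|\le n|C_n|$. Let $g_D(x)$ be the probability, over the randomization only, that $x\in G$ when the data equal $D$.

The argument changes the model twice. First we condition on an event on which $G$ is essentially fixed, as in change-of-measure proofs of strong converses [15]. This removes little variance. Then, at a stopping time, we reveal all future outcomes to the filtration. This stops the martingale without changing the law of the data.

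**Lemma 8.** Let $C_n$ be honest, possibly randomized. In any model, let $A\in\mathcal F_n$ satisfy $P(A)\ge e^{-L}$, and suppose $V_n\ge v$ on $A$. Let $h\ge0$ be a Borel function such that, on $A$,
$$g_{D_n}(x)\le h(y)\quad\text{whenever }|x-y|\le1 .$$
Put $t=(v-4\sqrt{nL})_+$. Then every stopping time $S\le t$ of the natural filtration of a Brownian motion satisfies
$$E\,h(B_S)\ge1-\alpha-2e^{-L}.$$

*Proof.* **Step 1: conditioning.** Let $P'=P(\cdot\mid A)$. Choose a $[0,1]$-valued, $\mathcal F_{i-1}$-measurable version $p_i'$ of $E'[Y_i\mid\mathcal F_{i-1}]$. Set $\xi_i'=\delta_i(Y_i-p_i')$ and $Q'=\sum_{i\le n}\xi_i'^2$.

Under the original measure $P$, the conditional mean minimizes squared error, so
$$E[\xi_i'^2\mid\mathcal F_{i-1}]\ge E[\xi_i^2\mid\mathcal F_{i-1}].$$
Since $\xi_i'^2\in[0,1]$, (H) gives $P(Q'<V_n-\sqrt{nL})\le e^{-2L}$. Dividing by $P(A)$,

$$P'(Q'<v-\sqrt{nL})\le e^{-L}.\tag{7}$$

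**Step 2: the clock.** Under $P'$, embed the $\xi_i'$ by Lemma 6, with $K_i=\delta_i([0,1]-p_i')$. Each $K_i$ contains 0 and has length at most 1.

For $\kappa>0$, the process $\exp(\kappa W_u^2-(\kappa+2\kappa^2)u)$ has nonpositive drift while $|W_u|\le1$. Applying this in each round gives
$$E'\exp\big(\kappa Q'-(\kappa+2\kappa^2)T_n\big)\le1 .$$
On $\{T_n\le Q'-y\}$ we have $T_n\le n$, so the exponent is at least $\kappa y-2\kappa^2n$. With $y=3\sqrt{nL}$ and $\kappa=y/(4n)$, this equals $9L/8$. Markov's inequality and (7) now give

$$P'(T_n<t)\le2e^{-L}.\tag{8}$$

**Step 3: revealing the future.** Let $\rho$ be the first $k\in\{0,\dots,n\}$ with $T_k\ge S$, or $\rho=n$ if there is none. The event $\{S\le T_k\}$ is determined by $T_k$ and the path of $B$ up to $T_k$. So $\rho$ is an $(\mathcal H_k)$-stopping time. Define
$$\mathcal H_k^*=\{F\in\mathcal H_n:\ F\cap\{\rho>k\}\in\mathcal H_k\}.$$
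This is a filtration containing $(\mathcal H_k)$, so together with $P'$ it defines a model. By property 3 of Lemma 6,
$$E'[Y_i\mid\mathcal H_{i-1}^*]=p_i'1\{i\le\rho\}+Y_i1\{i>\rho\}.$$
The error martingale of this model therefore ends at $M_n^*=\sum_{i\le\rho}\xi_i'=B_{T_\rho}$.

On $\{T_n\ge t\}$, either $S=0=\rho$ or $T_{\rho-1}<S\le T_\rho$. In both cases $|M_n^*-B_S|\le1$. Honesty in the new model, $P'(A)=1$ and (8) give
$$1-\alpha\le E'g_{D_n}(M_n^*)\le E\,h(B_S)+2e^{-L}.\qquad∎$$

**Proof of Theorem 2.** Let $a=\lfloor\inf G\rfloor$ and $b=\lceil\sup G\rceil$, with $a=b=0$ if $G$ is empty. Let $v=\lfloor V_n\rfloor$.

Since $V_n\le n/4$, the triple $(a,b,v)$ takes at most $(2n+1)^2(n/4+1)\le5n^3$ values. The values of probability below $e^{-L}$ have total probability at most $5n^3e^{-L}$.

Fix any other value, and let $A$ be the event that it occurs. Let $t$ be as in Lemma 8. It suffices to show that $|G|\ge2c_\beta\sqrt t-4$ on $A$, and we may assume $t>0$.

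Apply Lemma 8 with $h=1_{[a-1,b+1]}$. Take $S$ to be the minimum of $t$ and the exit time from $I=(a-1-\varepsilon,b+1+\varepsilon)$. Then
$$1-\beta\le P(B_u\in I\text{ for all }u\le t)\le1-\Psi\Big(\frac{|I|}{2\sqrt t}\Big).$$
The second step is Anderson's inequality [16], which says that translating a symmetric convex set cannot increase its measure under a centered Gaussian law. Letting $\varepsilon\downarrow0$ gives $b-a+2\ge2c_\beta\sqrt t$. Since $b-a\le|G|+2$, this proves (2).

For the almost sure statements, take $L=5\log n$ and apply the Borel–Cantelli lemma. Then use $\sqrt V-\sqrt{(V-y)_+}\le\min(\sqrt y,\,y/\sqrt V)$ with $y=4\sqrt{nL}+1$. ∎

**Remark.** The lower bound does not depend on allowing hidden information. Suppose honesty is required only for observed filtrations, and start from such a model. In Step 3, write the data after $\rho$ as a function of the information at time $\rho$ and one more independent uniform variable. Fix that variable and the uniforms of Lemma 6. The resulting law has observed conditional means $p_i'$ up to $\rho$ and $Y_i$ afterwards. Averaging its coverage guarantee over the fixed variables gives the same inequality.

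**Proof of Corollary 3.** All the lower bounds follow from Theorem 2.

(a) In the given model, $p_i$ is a function of $(D_{i-1},X_i)$. Use that function as $q_i$. By (1), $Q_n/n\to s^2$ in probability. Theorem 1(b) and a diagonal argument give a deterministic sequence $\eta_n\to0$ for which $R_n/\sqrt n\to c_\alpha s$ in probability.

(b) Extend the process to negative times and let $v_0=\operatorname{Var}(Y_0\mid X_0,Y_{-1},X_{-1},\dots)$. Martingale convergence and the ergodic theorem give $s_n^2\to s^2:=E[\delta_0^2v_0]$ in $L^1$.

Györfi and Ottucsák [17] construct a single prediction rule such that $n^{-1}\sum_{i\le n}(Y_i-q_i)^2\to Ev_0$ a.s. for every stationary ergodic $(X_i,Y_i)$ in $\mathbb R^d\times\mathbb R$ with $EY_0^4<\infty$. Clipping $q_i$ to $[0,1]$ cannot increase its loss. Since
$$E(Y_i-q_i)^2\ge Ev_0+E(p_i-q_i)^2,$$
the reverse Fatou lemma gives $n^{-1}\sum_{i\le n}E(p_i-q_i)^2\to0$. By (1), $Q_n/n\to s^2$ in probability. Apply Theorem 1(b) with a small $\eta$, which can be chosen uniformly because $s\le1/2$.

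(c) Let $q_1=1/2$, and for $i\ge2$ let $q_i$ be the mean of $Y_1,\dots,Y_{i-1}$. By (H) and the Borel–Cantelli lemma, $\sum_{i\le n}(p_i-q_i)^2=O(\log^2n)$ a.s. Apply (1) and Theorem 1(c). ∎

## 6. Proof of Theorem 4

Mixing robust intervals shows that $r_\alpha$ is convex in $\alpha$. It is finite, because $[-c_\alpha,c_\alpha]$ is $\alpha$-robust, and hence continuous on $(0,1)$. The *coverage function* $g(x)=P(x\in\Gamma)$ satisfies $\int g=E|\Gamma|$.

**(a)** Let $\phi$ be the standard normal density. Let $S_b$ be the minimum of 1 and the exit time from $(-b,b)$. Write $z=z_\alpha$, and note that $z<c_\alpha$.

Suppose $r_\alpha\le z$. Take coverage functions $g_k$ of $\alpha$-robust intervals with $\limsup\int g_k\le2z$. The choice $S=1$ gives $\int g_k\phi\ge\int_{-z}^z\phi$. Therefore
$$\int(1_{[-z,z]}-g_k)(\phi-\phi(z))\le\phi(z)\Big(\int g_k-2z\Big).$$
The integrand is nonnegative, so along a subsequence $g_k\to1_{[-z,z]}$ almost everywhere. Choose $b\in(z,c_\alpha)$ with $g_k(\pm b)\to0$ along that subsequence. Then
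$$\limsup_kEg_k(B_{S_b})\le1-\Psi(b)<1-\alpha,$$
a contradiction. So $r_\alpha>z_\alpha$.

For the upper bound, let $\Gamma=[-Z,Z]$ with $Z$ uniform on $[b-u,b]$, where $0<u<b$. The function $f=1-g$ is convex on $[-b,b]$ and equals 1 for $|x|\ge b$. For every stopping time $S\le1$,
$$Ef(B_S)\le Ef(B_{S\wedge S_b})\le Ef(B_{S_b})\le\Psi(b)+2P\Big(\max_{t\le1}B_t<b,\ B_1>b-u\Big).$$
By reflection, the last probability equals $\int_0^u(\phi(b-x)-\phi(b+x))\,dx$. This is at most $u^2/4$, since $|\phi'|\le1/4$. So $\Gamma$ is $\alpha$-robust when $b=c_{\alpha-u^2}=c_\alpha+O(u^2)$. Then $r_\alpha\le b-u/2<c_\alpha$ for small $u$.

For $\alpha=0.05$, take $b=2.42$ and $u=0.7$. Then $f(x)\le(|x|-1.72)_+/0.7$, and the right side is convex. Hence $Ef(B_S)\le E(|B_1|-1.72)_+/0.7<0.0498$, while $EZ=2.07$.

**(b)** Choose an $(\alpha-3\eta)$-robust $\Gamma$ with $E|\Gamma|<2r_{\alpha-3\eta}+\eta$. By extending both endpoints by a small independent uniform amount, we may assume that its coverage function $g$ is Lipschitz. Define $C_n$ by
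$$n(\hat\Delta_n-C_n)=H_n\Gamma+[-H_n',H_n'].$$

Use the embedding and notation of Section 4, and put
$$F(x,r)=\inf_{S\le r}E\,g\big((x+B_S)/\sqrt{t_n}\big).$$
By finite-horizon optimal stopping theory [18, Section 2], $F$ is continuous and $F(x+W_u,r-u)$, $0\le u\le r$, is a bounded submartingale. By property 2 of Lemma 6, $F(B_{T_k\wedge t_n},\,t_n-T_k\wedge t_n)$ is therefore an $(\mathcal H_k)$-submartingale. Since $F(x,r)\le g(x/\sqrt{t_n})$,
$$E\,g\big(B_{T_n\wedge t_n}/\sqrt{t_n}\big)\ge F(0,t_n)\ge1-\alpha+3\eta .$$
Now $N/\bar w_J=H_nB_{T_n}/\sqrt{t_n}$, so (4) and (5) show that $C_n$ is honest.

By the proof of Theorem 1(b),
$$\sqrt n\,E[\,|C_n|\mid D_n]\le(2r_{\alpha-3\eta}+\eta)\sqrt{\sigma^2+\eta}+o_P(1).$$
Taking $\eta$ small proves (b).

**(c)** For data $D$, form $\Gamma_D$ by rounding the endpoints of $G$ outward to integers and then extending each by 1. An empty $G$ stays empty. Then $E|\Gamma_D|\le nE[\,|C_n|\mid D_n=D]+4$.

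The coverage function $f_D$ of $\Gamma_D$ satisfies $g_D(x)\le f_D(y)$ whenever $|x-y|\le1$. Let $m=\lceil n^{2/3}\rceil$. On $[-m,m]$, the function $f_D$ is determined by its values at the $4m+1$ multiples of $1/2$.

Partition the sample space according to $\lfloor V_n\rfloor$ and the values $\lfloor nf_{D_n}(y)\rfloor$ at those points. There are at most $(n+1)^{4m+2}$ cells. Put $L=n^{3/4}$. The cells of probability below $e^{-L}$ have a total probability that is summable in $n$.

Consider any other cell, and any data value $D$ occurring in it. Lemma 8 applies with $v=\lfloor V_n\rfloor$ and
$$h(y)=f_D(y)+1/n+1\{|y|>m\}.$$
For $S\le t\le n$ we have $P(|B_S|>m)\le n/m^2$. So, when $t>0$, the interval $\Gamma_D/\sqrt t$ is $\alpha_n$-robust, where
$$\alpha_n=\alpha+2e^{-L}+1/n+n/m^2\to\alpha .$$
Hence $E|\Gamma_D|\ge2r_{\alpha_n}\sqrt t$, with $t\ge V_n-1-4n^{7/8}$. The Borel–Cantelli lemma and continuity of $r_\alpha$ finish the proof. ∎

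## 7. Proof of Theorem 5

Buckets let the data bound the Brownian clock from both sides, which removes the need for a maximum over time.

For a group $I$, let $\zeta_I=\sum_{i\in I}\xi_i$. As in [1], let $\hat v_I$ be $\sum_{i\in I}\delta_i^2$ times the unbiased sample variance of $(Y_i)_{i\in I}$. Given the past, these outcomes are i.i.d. Bernoulli. So $\hat v_I\in[0,1]$ has the same conditional mean as $\zeta_I^2$. Let $\hat V_k$ be the sum of $\hat v_I$ over groups ending by time $k$.

Fix $\eta\in(0,\alpha/4)$ and let $\ell=\log(2/\eta)$. If $\eta n<3$, report $\hat\Delta_n\pm1$. Otherwise let $m$ be the last group endpoint not exceeding $\eta n$, and put
$$\theta=\frac{n-m}m\hat V_m,\qquad \omega=|\hat V_n-\hat V_m-\theta|+\sqrt{10n/\eta}+\eta n .$$
Report $\hat\Delta_n\pm\tilde R_n/n$, where
$$\tilde R_n=z_{\alpha-4\eta}\sqrt\theta+\sqrt{m\ell/2}+\sqrt{\omega\log\frac\omega{\eta^3n}} .$$

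**Coverage.** Embed the group sums after time $m$ by Lemma 6, so that $M_n-M_m=B_T$. The Brownian motion $B$ is independent of $\mathcal F_m$, and hence of $\theta$.

Conditionally on the past, $E\tau_I=E\zeta_I^2=E\hat v_I$. The martingale $W_u^4-6uW_u^2+3u^2$ and the Cauchy–Schwarz inequality give $E\tau_I^2\le4E\zeta_I^4$. Since $|\zeta_I|\le3$ and $E\zeta_I^2\le|I|/4$, this is at most $9|I|$. Thus the $\tau_I-\hat v_I$ are martingale differences with second moments at most $10|I|$. By Chebyshev's inequality,
$$P(|T-\theta|>\omega-\eta n)\le\eta .$$

Robbins' inequality [19] states that, for a Brownian motion $W$ and $r>0$,
$$P\Big(\exists u\ge0:\ W_u^2\ge(u+r)\log\frac{u+r}{r\eta^2}\Big)\le\eta .$$
Apply it with $r=\eta n$ to $B_{\theta+u}-B_\theta$, and to $B_{\theta-u}-B_\theta$ for $u\le\theta$. Together with the preceding bound, this gives
$$|B_T-B_\theta|\le\sqrt{\omega\log(\omega/(\eta^3n))}$$
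outside an event of probability $3\eta$.

Also, $|B_\theta|\le z_{\alpha-4\eta}\sqrt\theta$ except with probability at most $\alpha-4\eta$. By (H), $|M_m|\le\sqrt{m\ell/2}$ except with probability at most $\eta$. Adding these bounds gives $P(|M_n|>\tilde R_n)\le\alpha$.

**Width.** Along group endpoints, $\hat V_k-V_k$ is a martingale with bounded increments. If $s_n\to s$ in probability, then $\theta/n\to(1-\eta)s^2$ and $\omega/n\to\eta$ in probability. Hence
$$\frac{\tilde R_n}{\sqrt n}\to z_{\alpha-4\eta}\sqrt{1-\eta}\;s+\sqrt{\eta\ell/2}+\sqrt{2\eta\log(1/\eta)} .$$
As $\eta\to0$, this tends to $z_\alpha s$ uniformly over $s\le1/2$. ∎

## 8. Scope

The intervals here are for a fixed sample size, whereas those of [3, 4] also allow indefinite monitoring. Coverage holds at every $n$, but the comparison of widths is asymptotic, and the lower-order constants in $R_n$ have not been optimized. The boundedness of $\delta_i$ covers the Brier score. For the logarithmic score it holds when the forecasts are bounded away from 0 and 1.
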